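\documentclass[a4paper,12pt]{amsart}
\usepackage{microtype,mathtools,amssymb,a4wide,hyperref}
\usepackage[utf8]{inputenc}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Tr}{\operatorname{Tr}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[Stability of concentration via the fourth moment]
{Stability of the concentration of polynomials via the fourth moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia-Ferrero and Ortega-Cerd\`a on
the stability of the concentration inequality for complex polynomials, with the
constant $1/40$ in every degree. The perturbative study of level sets is
replaced by Bessel's inequality, applied to the square of the polynomial. The
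estimates for the domain, for the Wehrl-type entropies and for mixed states
follow as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

How much of the energy of a band-limited function can be placed on a set of
given measure? This question goes back to Donoho and Stark \cite{DS89}; see
\cite{AS26,Zel26} for recent work on it and on its stability. Here we deal with
its counterpart for polynomials of bounded degree.

We identify $\C\cup\{\infty\}$, by stereographic projection, with the round
sphere $\Sph$ of area one. Its area measure is
$dm(z)=\pi^{-1}(1+|z|^2)^{-2}dA(z)$, where $dA$ is the Lebesgue measure. For
$N\geq1$, let $\mathcal P_N$ be the space of polynomials of degree at most $N$,
with the Hermitian product
\[
 \langle P,Q\rangle_N=(N+1)\int_\C\frac{P(z)\overline{Q(z)}}{(1+|z|^2)^N}\,dm(z)
\]
and the associated norm $\|\cdot\|_N$. A beta integral shows that the monomials
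$e_n(z)=\binom Nn^{1/2}z^n$, $0\le n\le N$, form an orthonormal basis. Hence the
normalized reproducing kernels
\[
 \kappa_{N,a}(z)=\frac{(1+z\bar a)^N}{(1+|a|^2)^{N/2}},\qquad a\in\C,
\]
are unit vectors, and every $P\in\mathcal P_N$ satisfies
\begin{equation}\label{eq:kernel}
 \langle P,\kappa_{N,a}\rangle_N=\frac{P(a)}{(1+|a|^2)^{N/2}},
 \qquad \frac{|P(a)|}{(1+|a|^2)^{N/2}}\le\|P\|_N .
\end{equation}

If $\|P\|_N=1$, the concentration of $P$ in a measurable set $\Omega\subset\C$ is
\[
 C_{N,\Omega}(P)=(N+1)\int_\Omega\frac{|P(z)|^2}{(1+|z|^2)^N}\,dm(z).
\]
Write $\Omega^*$ for the disc centered at the origin with
$m(\Omega^*)=m(\Omega)$. Building on the work of Nicola and Tilli in the Fock
space \cite{NT22}, it was shown in \cite{KNOCT} and \cite{Frank23} that
\begin{equation}\label{eq:qualitative}
 C_{N,\Omega}(P)\le C_{N,\Omega^*}(1)=1-(1-m(\Omega))^{N+1}.
\end{equation}
The stability problem asks for a bound on the distance to the kernels,
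\[
 D_N(P)=\inf\big\{\|P-e^{i\theta}\kappa_{N,a}\|_N:\ a\in\C,\ \theta\in\R\big\},
\]
in terms of the deficit
\[
 \delta_N(P,\Omega)=1-\frac{C_{N,\Omega}(P)}{C_{N,\Omega^*}(1)}.
\]
Garc\'ia-Ferrero and Ortega-Cerd\`a solved it in \cite[Theorem~1.1]{GFOC25},
with the optimal exponent and a constant independent of $N$. Our purpose is to
give a simple proof of their theorem, which also produces a numerical constant.

\begin{thm}\label{thm:concentration}
Let $N\ge1$, let $P\in\mathcal P_N$ with $\|P\|_N=1$ and let $\Omega\subset\C$
be measurable with $m(\Omega)>0$. Then
\[
 C_{N,\Omega}(P)\le
 \Big(1-\frac1{40}\,(1-m(\Omega))^{N+1}D_N(P)^2\Big)\,C_{N,\Omega^*}(1).
\]
\end{thm}

The deficit also controls the shape of the set. This is measured by the Fraenkel
asymmetry
\[
 \mathcal A_m(\Omega)=\inf\Big\{\frac{m(\Omega\setminus B)+m(B\setminus\Omega)}{m(\Omega)}:\
 B\text{ a spherical cap},\ m(B)=m(\Omega)\Big\}.
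\]
The next statement is \cite[Proposition~1.1]{GFOC25}, improved by a factor $N+1$.

\begin{prop}\label{prop:domains}
If $P$ and $\Omega$ are as in Theorem~\ref{thm:concentration} and
$m(\Omega)<1$, then
\[
 \mathcal A_m(\Omega)\le
 150\,\frac{(1-m(\Omega))^{-3(N+1)/2}}{(N+1)\,m(\Omega)}\,\delta_N(P,\Omega)^{1/2}.
\]
\end{prop}

A global measure of concentration is the generalized Wehrl entropy
\[
 S_{N,\Phi}(P)=-(N+1)\int_\C\Phi\Big(\frac{|P(z)|^2}{(1+|z|^2)^N}\Big)\,dm(z),
 \qquad\|P\|_N=1,
\]
where $\Phi$ is convex. Lieb and Solovej \cite{LS14} proved that the kernels
minimize it, which settled a conjecture from \cite{Lieb78}. We recover the
quantitative version \cite[Theorem~1.2]{GFOC25} in the following form.

\begin{thm}\label{thm:Wehrl}
Let $\Phi:[0,1]\to\R$ be convex, continuous and non-linear, with $\Phi(0)=0$.
Let $\nu$ be the measure $\Phi''$ on $(0,1)$ and put
$c_\Phi=\int_{(0,1)} t^5(1-t)^2\,d\nu(t)>0$. Then, for all $N\geq 1$ and all
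$P\in\mathcal P_N$ with $\|P\|_N=1$,
\[
 S_{N,\Phi}(P)-S_{N,\Phi}(1)\ge\frac{c_\Phi}{40}\,D_N(P)^2 .
\]
\end{thm}

The proofs in \cite{GFOC25} follow the method created by G\'omez, Guerra, Ramos
and Tilli \cite{GGRT} for the Fock space, which is also the basis of
\cite{FNT23,NRT24,GFOC26}. Its core is a sharp upper bound for the measure of
the super-level sets of $|P|^2(1+|z|^2)^{-N}$. These sets are enclosed in
star-shaped domains, whose area is expanded to second order along a deformation
to a disc. One then has to control the point where two distribution functions
cross.

Two later arguments avoid that bound in related problems. Nicola, Riccardi and
Tilli \cite{NRT25} compute the Hessian of the entropy at a kernel. They work in
a fixed degree and need $\Phi$ to be non-affine near $1$, so their result does
not contain Theorem~\ref{thm:concentration}. In weighted Bergman spaces,
Pellegrino, Raposo and Teixeira \cite[Lemma~3.2]{PRT26} obtain a uniform entropy
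estimate from a Taylor expansion of a truncated quadratic functional on a small
disc around the maximum.

The proof below uses no expansion and no small parameter. We first show, by
Bessel's inequality, that $1-\|P^2\|_{2N}^2$ controls $D_N(P)^2$. Next, the loss
of concentration on super-level sets is a concave function of
$(1-m(\Omega))^{N+1}$ that vanishes at both endpoints, so it is enough to bound
its maximum from below. An integration by parts shows that this maximum is at
least $\frac14(1-\|P^2\|_{2N}^2)$. Apart from textbook analysis, the only result
that we take for granted is the isoperimetric inequality on the sphere. In
particular, \eqref{eq:qualitative} is proved along the way.

Both ingredients have a history. The concavity is the mechanism of
\cite{NT22,KNOCT,Frank23}, and in the form of Lemma~\ref{lem:monotone} it is
already used in \cite{GGRT,GFOC25} to compare the deficits at different levels.
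The algebraic treatment of integer moments is classical, see for instance
\cite{Sch99}. In quantum information, $\|P^2\|_{2N}^2$ is the acceptance
probability of a test performed on two copies of a state, and
Lemma~\ref{lem:moment} is a version of the soundness of the product test of
Harrow and Montanaro \cite{HM13}, sharpened in \cite{SW22,BJW26}. The idea of
working at the closest product state, where the first order coefficients vanish,
appears in \cite{HM13}. Two-copy tests for bosonic coherent states are studied
in \cite{BCWW26,IOPTZ26}. What we add is the observation that an estimate of
this kind, which we prove directly, makes the fine analysis of the super-level
sets unnecessary.

Section~\ref{sec:lemmas} contains the two lemmas, and Section~\ref{sec:proofs}
derives from them the three results above. In Section~\ref{sec:generalop} we
check that the same proofs apply to mixed states.

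\section{On the fourth moment and the super-level sets}
\label{sec:lemmas}

Fix $P\in\mathcal P_N$ with $\|P\|_N=1$ and set
\[
 u(z)=\frac{|P(z)|^2}{(1+|z|^2)^N},\qquad T=\sup_{\C}u,\qquad
 \mu(t)=m(\{u>t\}).
\]
By \eqref{eq:kernel} we have $T\le1$ and
$\min_\theta\|P-e^{i\theta}\kappa_{N,a}\|_N^2=2-2\sqrt{u(a)}$. Thus
\begin{equation}\label{eq:DT}
 D_N(P)^2=2-2\sqrt T\le2(1-T).
\end{equation}

The rotations of $\Sph$ are the maps
$\varphi(z)=(\alpha z+\beta)/(\bar\alpha-\bar\beta z)$ with
$|\alpha|^2+|\beta|^2=1$. Replacing $P$ by
$(\bar\alpha-\bar\beta z)^NP(\varphi(z))\in\mathcal P_N$ turns $u$ into
$u\circ\varphi$, so it preserves $\|P\|_N$, $T$ and $\mu$. It follows that $u$
extends to a real-analytic function on $\Sph$, and that we may place its maximum
at the origin when convenient.

The function $u$ is not constant, since it vanishes at a root of $P$ or at
$\infty$. Its level sets therefore have measure zero, and $\mu$ is a continuous
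decreasing bijection from $[\min u,T]$ onto $[0,1]$. Its inverse $u^*$ is the
decreasing rearrangement of $u$, so that $\int F(u)\,dm=\int_0^1F(u^*(s))\,ds$
for every continuous $F$. For $P=1$ these functions are
\[
 u_0(z)=(1+|z|^2)^{-N},\qquad u_0^*(s)=(1-s)^N .
\]

\begin{lemma}\label{lem:moment}
For every $P\in\mathcal P_N$ with $\|P\|_N=1$,
\[
 1-(2N+1)\int_\C u^2\,dm\ \ge\ \frac{1-T}5 .
\]
\end{lemma}

\begin{proof}
The left-hand side is $d:=1-\|P^2\|_{2N}^2$. Write $P=\sum_na_ne_n$ and assume
that $u$ is maximal at the origin. Then $|a_0|^2=T$, and $\nabla u(0)=0$ gives
$a_1=0$.

Let $\{E_{p,q}\}_{0\le p,q\le N}$ be the standard orthonormal basis of
$\C^{(N+1)\times(N+1)}$. We consider the unit vector $X=\sum_{p,q}a_pa_qE_{p,q}$
and the vectors
\[
 V_k=\sum_{p+q=k}\gamma_{p,q}E_{p,q}\quad(0\le k\le2N),
 \qquad\text{where }
 \gamma_{p,q}=\sqrt{\frac{\binom Np\binom Nq}{\binom{2N}{p+q}}}.
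\]
The $V_k$ are orthonormal by Vandermonde's identity. The numbers
$\langle X,V_k\rangle$ are the coefficients of $P^2$ in the orthonormal basis
$\binom{2N}k^{1/2}z^k$ of $\mathcal P_{2N}$, so
$\|P^2\|_{2N}^2=\sum_k|\langle X,V_k\rangle|^2$. The system remains orthonormal
if we add to it
\[
 W_k=\frac{\gamma_{1,k-1}E_{0,k}-\gamma_{0,k}E_{1,k-1}}
 {(\gamma_{1,k-1}^2+\gamma_{0,k}^2)^{1/2}}\quad(1\le k\le N),
\]
because $W_k$ is a unit vector supported on $\{p+q=k\}$ and orthogonal to $V_k$.
Since $a_1=0$ and $\gamma_{1,k-1}^2/\gamma_{0,k}^2=Nk/(N-k+1)\ge1$, we have
$|\langle X,W_k\rangle|^2\ge\frac12|a_0|^2|a_k|^2$. Bessel's inequality now gives
\begin{equation}\label{eq:Bessel}
 d\ \ge\ \sum_{k=1}^N|\langle X,W_k\rangle|^2\ \ge\ \frac{T(1-T)}2 .
\end{equation}
This proves the lemma if $T\ge\frac25$. If $T<\frac25$, the bound
$\int u^2\,dm\le T\int u\,dm=T/(N+1)$ yields $d\ge1-2T>\frac15$.
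\end{proof}

The second lemma is known. We include its proof, which is the argument of
\cite{NT22} as adapted to the sphere in \cite{KNOCT,Frank23}. It relies on the
isoperimetric inequality (see \cite{Oss78}): if an open subset of $\Sph$ has
area $s$ and a smooth boundary of length $L$, then $L^2\ge4\pi s(1-s)$.

\begin{lemma}\label{lem:monotone}
The quotient $u^*/u_0^*$ is non-decreasing in $[0,1)$.
\end{lemma}

\begin{proof}
Gradients and lengths are taken in the metric of $\Sph$, whose Laplacian is
$\Delta_\Sph=\pi(1+|z|^2)^2\Delta$. As $\log|P|^2$ is harmonic off the roots of
$P$, we have $-\Delta_\Sph\log u=4\pi N$ wherever $u>0$. By Sard's theorem,
almost every $t\in(\min u,T)$ is a regular value of $u$. For such $t$, the
coarea formula and the divergence theorem give
\[
 \int_{\{u=t\}}\frac{1}{|\nabla u|}=-\mu'(t),\qquad
 \int_{\{u=t\}}|\nabla u|=-t\int_{\{u>t\}}\Delta_\Sph\log u\,dm= 4\pi Nt\,\mu(t).
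\]
By the isoperimetric and Cauchy--Schwarz inequalities,
\[
 4\pi\mu(t)(1-\mu(t))\le\operatorname{length}(\{u=t\})^2\le-4\pi Nt\,\mu(t)\mu'(t).
\]
Hence the increasing function $f(t)=N\log(1-\mu(t))$ satisfies $f'(t)\ge1/t$
almost everywhere, and $f(t_2)-f(t_1)\ge\int_{t_1}^{t_2}f'\ge\log(t_2/t_1)$ for
$\min u<t_1<t_2\le T$. In other words, $t/(1-\mu(t))^N$ is non-increasing in
$t$. The substitution $t=u^*(s)$ gives the claim.
\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
For $s\in[0,1]$ let
\[
 H(s)=(N+1)\int_0^s\big(u_0^*(r)-u^*(r)\big)\,dr,\qquad M=\max_{[0,1]}H .
\]
Since $\|P\|_N=\|1\|_N$, we have $H(0)=H(1)=0$, and in particular $M\geq0$. The
function $w=u_0^*+u^*$ is continuous and decreasing, with values in $[0,2]$.
Integrating by parts,
\[
 (N+1)\int_\C(u_0^2-u^2)\,dm=\int_0^1wH'\,ds=\int_0^1H\,d(-w)\le2M .
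\]
As $\int u_0^2\,dm=1/(2N+1)$, Lemma~\ref{lem:moment} shows that the left-hand
side is at least $\frac{N+1}{2N+1}\cdot\frac{1-T}5\ge\frac{1-T}{10}$. Therefore
$M\ge(1-T)/20$.

Now regard $H$ as a function of $y=(1-s)^{N+1}\in[0,1]$. Its derivative
$dH/dy=u^*(s)/u_0^*(s)-1$ is non-increasing in $y$ by Lemma~\ref{lem:monotone},
so $H$ is concave in $y$. A concave function on $[0,1]$ that vanishes at the
endpoints and has maximum $M$ is bounded below by $M\min\{y,1-y\}$. Consequently,
\begin{equation}\label{eq:H}
 H(s)\ge\frac{1-T}{20}\,y(1-y),\qquad y=(1-s)^{N+1}.
\end{equation}

Finally, take $s=m(\Omega)$, so that $C_{N,\Omega^*}(1)=1-y$. Among the sets of
measure $s$, the integral of $u$ is largest on a super-level set, that is,
$\int_\Omega u\,dm\le\int_0^su^*$. This means that
$C_{N,\Omega^*}(1)-C_{N,\Omega}(P)\ge H(s)$. Dividing by $1-y$ we get
\begin{equation}\label{eq:deltaT}
 \delta_N(P,\Omega)\ge\frac{1-T}{20}\,(1-m(\Omega))^{N+1},
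\end{equation}
and \eqref{eq:DT} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:domains}]
After rotating $P$ and $\Omega$ together and multiplying $P$ by a unimodular
constant, we may suppose that $P(0)=\sqrt T$. Since
$|P|^2-1=\Re\big((P-1)\overline{(P+1)}\big)$, it follows from \eqref{eq:kernel}
that
\begin{equation}\label{eq:uniform}
 |u-u_0|\le\|P-1\|_N\|P+1\|_N=2\sqrt{1-T}.
\end{equation}
We abbreviate $\delta=\delta_N(P,\Omega)$, $s=m(\Omega)$, $y=(1-s)^{N+1}$, and put
\[
 g=\chi_{\Omega^*}-\chi_\Omega,\qquad
 \sigma=m(\Omega^*\setminus\Omega)=m(\Omega\setminus\Omega^*),\qquad
 b=(N+1)\sigma .
\]
We estimate $I=(N+1)\int gu_0\,dm$ from both sides.

Since $\int g\,dm=0$, we can replace $u_0$ by $u_0-(1-s)^N$ in $I$, and this
makes the integrand non-negative. We keep only the integral over
$\Omega^*\setminus\Omega$. Among the subsets of $\Omega^*$ of measure $\sigma$,
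the outer annulus gives the smallest value, so
\[
 I\ge(N+1)\int_{s-\sigma}^s\big((1-r)^N-(1-s)^N\big)\,dr
 \ge\frac{(N+1)N}2(1-s)^{N-1}\sigma^2\ge\frac{yb^2}4 .
\]
In the other direction, \eqref{eq:qualitative} applied to $\Omega^*$ gives
\[
 (N+1)\int_\C gu\,dm\le C_{N,\Omega^*}(1)-C_{N,\Omega}(P)\le\delta .
\]
Together with \eqref{eq:uniform} and \eqref{eq:deltaT}, this yields
$I\le\delta+4b\sqrt{1-T}\le\delta+18b\sqrt{\delta/y}$.

Hence $b^2\le4\delta/y+72\,b\,\delta^{1/2}y^{-3/2}$, which implies
\[
 b\le2\,\delta^{1/2}y^{-1/2}+72\,\delta^{1/2}y^{-3/2}\le74\,\delta^{1/2}y^{-3/2}.
\]
It only remains to note that
$\mathcal A_m(\Omega)\le2\sigma/s=2b/((N+1)s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Wehrl}]
We deduce the entropy bound from the concentration bound, a route also taken in
the second proof of \cite{FNT23} for the Fock space. For $t\in(0,1)$ let
\[
 K(t)=(N+1)\int_\C\big((u_0-t)_+-(u-t)_+\big)\,dm .
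\]
Put $s=\mu(t)$ and $s_0=1-t^{1/N}$, and correspondingly $y=(1-s)^{N+1}$ and
$y_0=t^{1+1/N}$. Passing to the rearrangements and substituting
$\eta=(1-r)^{N+1}$, we find
\[
 K(t)=H(s)+(N+1)\int_s^{s_0}(u_0^*(r)-t)\,dr
 =H(s)+\int_{y_0}^y\big(1-t\eta^{-N/(N+1)}\big)\,d\eta .
\]
The last integrand vanishes at $y_0$ and its derivative is at least $t/2$ on
$(0,1]$, so the integral is at least $t(y-y_0)^2/4$. Moreover, as
$t^2\le y_0\le t$,
\[
 y(1-y)+(y-y_0)^2=y(1-y_0)^2+(1-y)y_0^2\ge y_0^2(1-y_0)^2\ge t^4(1-t)^2 .
\]
Using \eqref{eq:H}, we conclude that
\begin{equation}\label{eq:K}
 K(t)\ge\frac{1-T}{20}\,t\,\big(y(1-y)+(y-y_0)^2\big)\ge\frac{1-T}{20}\,t^5(1-t)^2 .
\end{equation}

A continuous convex function with $\Phi(0)=0$ is represented through the Green
function of the interval as
\[
 \Phi(v)=\Phi(1)v-\int_{(0,1)}\big(v(1-t)-(v-t)_+\big)\,d\nu(t),\qquad v\in[0,1],
\]
where the integrand is non-negative. We insert $v=u_0$ and $v=u$, integrate by
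Tonelli's theorem and subtract. The terms linear in $v$ cancel, and
\eqref{eq:K} gives
\begin{equation}\label{eq:ST}
 S_{N,\Phi}(P)-S_{N,\Phi}(1)=\int_{(0,1)}K\,d\nu\ge\frac{c_\Phi}{20}(1-T).
\end{equation}
The theorem follows from \eqref{eq:DT}.
\end{proof}

\section{Stability for general operators}
\label{sec:generalop}

A mixed state is a positive-semidefinite operator $\rho$ on $\mathcal P_N$ with
$\Tr\rho=1$. It can be written as $\rho=\sum_jw_j\Pi_{P_j}$, where $w_j\ge0$,
$\sum_jw_j=1$, $\|P_j\|_N=1$ and $\Pi_Q$ is the orthogonal projection onto the
line spanned by $Q$. We now take
\[
 u(z)=\langle\rho\,\kappa_{N,z},\kappa_{N,z}\rangle_N
 =\frac{\sum_jw_j|P_j(z)|^2}{(1+|z|^2)^N},
\]
and define $C_{N,\Omega}[\rho]$, $\delta_N[\rho,\Omega]$ and $S_{N,\Phi}[\rho]$
by putting this function in place of $|P|^2(1+|z|^2)^{-N}$. The distance to the
kernels is measured in the trace norm:
$D_N[\rho]=\inf_a\|\rho-\Pi_{\kappa_{N,a}}\|_1$. The results of
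\cite[Section~6]{GFOC25} take the following form.

\begin{thm}\label{thm:mixed}
Let $\rho$ be a mixed state, let $0<m(\Omega)<1$ and let $\Phi$ be as in
Theorem~\ref{thm:Wehrl}. Then
\[
 \delta_N[\rho,\Omega]\ge\frac{(1-m(\Omega))^{N+1}}{80}\,D_N[\rho]^2,
 \qquad
 S_{N,\Phi}[\rho]-S_{N,\Phi}(1)\ge\frac{c_\Phi}{80}\,D_N[\rho]^2,
\]
and Proposition~\ref{prop:domains} holds with $\delta_N[\rho,\Omega]$ in place
of $\delta_N(P,\Omega)$.
\end{thm}

\begin{proof}
We rotate so that $u(0)=T=\max u$, and go through the three places where the
form of $u$ was used.

\smallskip
\noindent\textit{Lemma~\ref{lem:moment}.}
Write $P_j=\sum_na_{j,n}e_n$. The conditions at the origin are
\[
 \sum_jw_j|a_{j,0}|^2=T,\qquad\sum_jw_j\,a_{j,0}\overline{a_{j,1}}=0 .
\]
Consider the unit vectors $X_{j,l}=\sum_{p,q}a_{j,p}a_{l,q}E_{p,q}$. When we
expand $|\langle X_{j,l},W_k\rangle|^2$ and average in $j$, the cross term
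disappears by the second condition. Thus
$\sum_jw_j|\langle X_{j,l},W_k\rangle|^2\ge\frac T2|a_{l,k}|^2$, and Bessel's
inequality gives
\[
 1-(2N+1)\int_\C u^2\,dm=\sum_{j,l}w_jw_l\big(1-\|P_jP_l\|_{2N}^2\big)
 \ge\frac T2\sum_lw_l\sum_{k=1}^N|a_{l,k}|^2=\frac{T(1-T)}2 .
\]
This is \eqref{eq:Bessel}, and the lemma follows as before.

\smallskip
\noindent\textit{Lemma~\ref{lem:monotone}.}
If $u$ is constant, we let $u^*$ be that constant and the statement is clear.
Otherwise the proof applies, because it only needs the inequality
$-\Delta_\Sph\log u\le4\pi N$ on $\{u>0\}$. This holds since
$\log\sum_jw_j|P_j|^2$ is subharmonic.

\smallskip
\noindent\textit{Estimates \eqref{eq:DT} and \eqref{eq:uniform}.}
We argue as in \cite[Proposition~6]{FNT23}. For unit vectors $Q$ and $\kappa$,
the operator $\Pi_Q-\Pi_\kappa$ has rank at most two and trace zero, and its
square has trace $2-2|\langle Q,\kappa\rangle_N|^2$. Its trace norm is therefore
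$2(1-|\langle Q,\kappa\rangle_N|^2)^{1/2}$. By the triangle inequality and the
concavity of the square root,
\[
 \|\rho-\Pi_{\kappa_{N,0}}\|_1\le2\sum_jw_j\sqrt{1-|a_{j,0}|^2}\le2\sqrt{1-T}.
\]
Hence $D_N[\rho]^2\le4(1-T)$, which replaces \eqref{eq:DT}. We also obtain
\eqref{eq:uniform}, because
$u(z)-u_0(z)=\langle(\rho-\Pi_{\kappa_{N,0}})\kappa_{N,z},\kappa_{N,z}\rangle_N$.

\smallskip
The arguments of Section~\ref{sec:proofs} now give \eqref{eq:deltaT},
\eqref{eq:ST} and the bound for $\mathcal A_m(\Omega)$ without further changes,
and the theorem follows.
\end{proof}

\end{document}
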